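\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\int_\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodic Mean Field Games with state constraints]{Ergodic second-order Mean Field Games with state constraints: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Porretta and Ricciardi on existence, uniqueness and boundary behavior for ergodic mean field games with state constraints. The density is constructed directly on the whole domain, and its sharp upper and lower bounds follow together from one level-set estimate. Neither Hessian asymptotics for the value function nor a solvability theory for the linearized equation is needed. We also show by an example that, for the quadratic Hamiltonian, the original expansion of the optimal feedback requires more than a $C^2$ boundary, and we prove the corrected statement.
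\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games (MFG), which go back to Lasry and Lions \cite{LL-japan} and to Huang, Caines and Malham\'e \cite{HCM}, describe Nash equilibria in large populations by coupling a Hamilton-Jacobi-Bellman equation with a Fokker-Planck equation. In a problem with \emph{state constraints}, each agent must keep its state in a bounded domain $\Omega\subset\R^n$. For deterministic dynamics this was studied in \cite{CaCa}, \cite{CaCaCa}. When the state follows
$$
dX_t=\alpha(X_t)\,dt+\sqrt2\,dB_t ,
$$
only a feedback $\alpha$ which is singular at $\partial\Omega$ can enforce the constraint. The corresponding problem for one agent was solved by Lasry and Lions \cite{LL-SC}.

Let $1<p\le2$ and $q=p'=\frac p{p-1}\ge 2$. Suppose that the agents minimize the long-run average of $F(X_t,m)+(p-1)p^{-q}|\alpha(X_t)|^q$, where $m$ is the distribution of the population. An equilibrium is then a solution $(\lambda,u,m)$ of
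\begin{equation}\label{mfg}
\begin{cases}
-\Delta u+|\nabla u|^p+\lambda=F(x,m)&\text{in }\Omega,\\
-\Delta m-p\dive(m|\nabla u|^{p-2}\nabla u)=0&\text{in }\Omega,\\
m\ge0,\quad \into m\,dx=1,\quad \lim\limits_{x\to\partial\Omega}u(x)=+\infty ,
\end{cases}
\end{equation}
and the optimal feedback is $\alpha=-p|\nabla u|^{p-2}\nabla u$.

Sardarli \cite{Sar} proved existence for \eqref{mfg}, uniqueness for strictly monotone couplings, and integral decay estimates for $m$. Porretta and Ricciardi \cite[Theorem 1.1]{PR} obtained well-posedness together with the exact decay rate of $m$ and its regularity up to the boundary. Graber and Rosengartner \cite{GR} have since adapted the approach of these papers to games of controls. This note gives a new proof of the theorem of \cite{PR}. Below, $d$ is the distance to $\partial\Omega$ and $\nu=-\nabla d$.

\begin{thm}\label{main}
Let $\Omega$ be a bounded domain of class $C^2$, let $1<p\le2$, and let $F$ be continuous and satisfy \eqref{Fxm}. Then \eqref{mfg} has a solution $(\lambda,u,m)$ with $u\in W^{2,r}_{loc}(\Omega)$ for all $r<\infty$ and $m\in L^\infty(\Omega)\cap H^1(\Omega)$. Every solution has the following properties.

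\smallskip
(i) $m\in C^{1,\gamma}(\overline\Omega)$ for some $\gamma>0$, and $C_1d^{\,p'}\le m\le C_2d^{\,p'}$ in $\Omega$ with $C_1,C_2>0$.

\smallskip
(ii) $u\in L^1(dm)$ and, if $p<2$,
\begin{equation}\label{feed}
\alpha(x)=-\frac{p'}{d(x)}\,\nu(x)+O(1)\qquad\text{as }d(x)\to0 .
\end{equation}
If $p=2$, then \eqref{feed} holds when $\partial\Omega$ is $C^{2,\beta}$ for some $\beta>0$, and it holds with remainder $O(|\log d|)$ when $\partial\Omega$ is only $C^2$.

\smallskip
If $F$ also satisfies \eqref{mon}, the solution is unique up to adding a constant to $u$.
\end{thm}

The statement departs from that of \cite{PR} at one point: there, \eqref{feed} is asserted also for $p=2$ in every $C^2$ domain. That assertion is false, already for $F\equiv0$ (Proposition \ref{example}). All the other assertions are proved here under the original hypotheses.

The proof in \cite{PR} starts from the gradient expansions of \cite{LP}, \cite{PV} and adds an expansion of $D^2u$. This is used to obtain uniform gradient bounds and an ergodic theory for the linearized equation, which give uniqueness and stability of $m$ by duality. The density itself is a limit of Neumann problems on subdomains, and it is estimated by barriers which require an expansion of $\dive\alpha$.

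We replace this chain by one observation. For $p<2$, \eqref{feed} says that $\psi=-\alpha-q\nu/d$ is bounded. If $m=d^qe^w$, the Fokker-Planck equation reads $\dive\big(d^qe^w(\nabla w+\psi)\big)=0$. Testing with truncations of $e^{-w}$ gives
$$
\int_E|\nabla w|^2\,d^q\,dx=-\int_E\psi\cdot\nabla w\;d^q\,dx\qquad\text{for }E=\{w>t\}\text{ and }E=\{w<t\}.
$$
No derivative of the drift appears, and high and low values of $w$ play the same role. A weighted Sobolev inequality then bounds the oscillation of $w$, which is the two-sided estimate in (i). For $p=2$ the density is simply a multiple of $e^{-2u}$. Once $m$ is known to decay like $d^q$, a cut-off justifies every remaining integration by parts. We also prove \eqref{feed} directly, by the maximum principle. Apart from standard linear theory, the only result taken for granted is Theorem \ref{thm:LL}, due to Lasry and Lions.

Several of the tools are borrowed. The shifted barriers of Section \ref{sec:hjb} follow \cite{LL-SC}, the passage from $u$ to $\nabla u$ by scaling is in the spirit of \cite{PV}, and a Bernstein argument after subtraction of a singular corrector is the idea of \cite{LP}, where the domain is smooth. For drifts of the form ``singular gradient plus bounded field'', division by the weight and existence in weighted spaces are found in Chupin \cite{Chu}; the unweighted Neumann problem is treated in \cite{DV}. The level-set method is Stampacchia's \cite{Sta}, and estimating the logarithm of a solution goes back to Moser \cite{Mos}. Uniqueness through the quotient of two densities is classical, see \cite[Chapter 4]{BKRS}. The fixed point and monotonicity arguments are the usual ones of \cite{LL-japan}, as in \cite{PR}, \cite{Sar}.

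\section{Notations and assumptions}

The set $\Omega\subset\R^n$, $n\ge1$, is bounded, open, connected and of class $C^2$. We put
$$
\Omega_\delta=\{x\in\Omega: d(x)>\delta\},\qquad \Gamma_\delta=\{x\in\Omega: d(x)<\delta\}.
$$
For small $\delta$ we have $d\in C^2(\overline{\Gamma_\delta})$, and $\Omega_\delta$ is a connected $C^2$ domain. The field $\nu=-\nabla d$ is $C^1$ near the boundary and is defined a.e.\ in $\Omega$.

The space $\cP(\Omega)$ of probability measures carries the Kantorovich-Rubinstein distance, and we identify a measure with its density when it has one. The coupling $F:\Omega\times\cP(\Omega)\to\R$ is continuous and satisfies
\begin{equation}\label{Fxm}
\|F(\cdot,m)\|_{W^{1,\infty}(\Omega)}\le C_F\qquad\text{for all }m\in\cP(\Omega).
\end{equation}
The monotonicity condition, used only for uniqueness, is
\begin{equation}\label{mon}
\into\big(F(x,m_1)-F(x,m_2)\big)\,d(m_1-m_2)\ge0\qquad\text{for all }m_1,m_2\in\cP(\Omega).
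\end{equation}
Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\Omega$, $p$ and $C_F$.

We write $H(\xi)=|\xi|^p$, and we often use $(p-1)(q-1)=1$. The boundary profiles of $|\nabla u|$ and $u$ are
$$
g(t)=\big((p-1)t\big)^{1-q},\qquad
\Phi(t)=\begin{cases}t\,g(t)/(q-2)&\text{if }p<2,\\ -\log t&\text{if }p=2.\end{cases}
$$
They satisfy
\begin{equation}\label{ode}
\Phi'=-g,\qquad -g'=g^p=(q-1)\,g/t,\qquad g''=-q\,g'/t .
\end{equation}

\section{The Hamilton-Jacobi-Bellman equation}\label{sec:hjb}

In this section and the next, $f$ is a given function with $\|f\|_{W^{1,\infty}(\Omega)}\le C_F$, and we consider
\begin{equation}\label{hjb}
-\Delta u+|\nabla u|^p+\lambda=f\quad\text{in }\Omega,\qquad \lim_{x\to\partial\Omega}u(x)=+\infty .
\end{equation}
We recall the following result from \cite[Theorems IV.1 and VI.1]{LL-SC}; the dependence of the constants is also recorded in \cite[Section 3.2]{Sar}.

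\begin{thm}[Lasry and Lions]\label{thm:LL}
Problem \eqref{hjb} has a solution $(\lambda,u)$ with $u\in W^{2,r}_{loc}(\Omega)$ for all $r<\infty$. In this class $\lambda$ is unique and $u$ is unique up to a constant. Moreover,
\begin{equation}\label{LLbound}
|\lambda|\le C,\qquad |\nabla u|\le Cd^{1-q}\quad\text{in }\Omega .
\end{equation}
\end{thm}

We normalize $u(x_0)=0$ at a fixed point $x_0\in\Omega$, so that $u$ is locally bounded independently of $f$. Set
$$
b=DH(\nabla u)=-\alpha,\qquad L=-\Delta+b\cdot\nabla .
$$
Then $|b|\le C/d$. Since $\Delta u\in W^{1,r}_{loc}$, we have $u\in W^{3,r}_{loc}$ for all $r<\infty$. In particular $u\in C^2(\Omega)$, and differentiating \eqref{hjb} gives $L(\nabla u)=\nabla f$ a.e.

\subsection{Boundary behavior of $u$ and of the feedback}

\begin{lem}\label{lem:u}
Let $\sigma=\min\{\frac14,q-2\}$. Then $|u-\Phi(d)|\le Cd^{2-q+\sigma}$ in $\Omega$.
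\end{lem}

\begin{proof}
Let $\Psi_\pm(t)=\Phi(t)\pm\int_t^1g(s)\sqrt s\,ds$ and $v_\pm=\Psi_\pm(d\mp\eps)$. Writing $t=d\mp\eps$, we get from \eqref{ode}, near the boundary and where $t>0$,
$$
-\Delta v_\pm+|\nabla v_\pm|^p=g(t)^p\Big(\pm\tfrac32(p-1)\sqrt t+O(t)\Big).
$$
The right-hand side tends to $\pm\infty$ as $t\to0$. Hence there is $\delta>0$ such that, for $0<\eps<\delta/2$, $v_+$ is a strict supersolution of the equation in $\{\eps<d<\delta\}$ and $v_-$ is a strict subsolution in $\Gamma_\delta$. So $u-v_+$ and $v_--u$ have no interior maximum in these sets. They tend to $-\infty$ as $d\to\eps$ and as $d\to0$ respectively, and they are at most $C$ on $\{d=\delta\}$. Letting $\eps\to0$ gives $\Psi_-(d)-C\le u\le\Psi_+(d)+C$ in $\Gamma_\delta$. Finally, $1+\int_t^1s^{3/2-q}ds\le 5t^{2-q+\sigma}$ for $t<1$, and the estimate is clear in $\overline{\Omega_\delta}$.
\end{proof}

\begin{prop}\label{prop:b}
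Let $\psi=b-q\nu/d$. If $p<2$, or if $p=2$ and $\partial\Omega$ is $C^{2,\beta}$, then $|\psi|\le C$. In the remaining case, $|\psi|\le C(1+|\log d|)$.
\end{prop}

\begin{proof}
It is enough to work near $\partial\Omega$. We write $g$ for $g(d)$ and define $\zeta$ by $\nabla u=g\,(\nu+\zeta)$, so that
\begin{equation}\label{bzeta}
b=\frac qd\,|\nu+\zeta|^{p-2}(\nu+\zeta).
\end{equation}
We have to show that $\zeta=O(d)$, or $\zeta=O(d|\log d|)$ in the remaining case.

\smallskip
\emph{Step 1: $\zeta=O(d^\theta)$ for some $\theta\in(0,1]$.} Let $p<2$ and $v=u-\Phi(d)$. By \eqref{hjb}, \eqref{ode} and \eqref{LLbound},
$$
\Delta v=|\nabla u|^p-g^p+g\Delta d+\lambda-f=B\cdot\nabla v+O(d^{1-q}),\qquad |B|\le C/d .
$$
We apply the interior $W^{2,r}$ estimate \cite[Theorem 9.11]{GT}, with $r>n$, rescaled to the ball of center $x$ and radius $d(x)/2$. By Lemma \ref{lem:u} it gives $|\nabla v|\le C(d^{1-q+\sigma}+d^{2-q})$. Since $\nabla v=g\zeta$, we can take $\theta=\sigma$.

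Let $p=2$. Then $\omega=e^{-u}$ solves $\Delta\omega=(f-\lambda)\omega$, and $cd\le\omega\le Cd$ by Lemma \ref{lem:u}. The global $W^{2,r}$ theory \cite[Theorem 9.15, Lemma 9.17]{GT} bounds $\omega$ in $C^{1,\theta}(\overline\Omega)$ with $\theta=\frac12$. Let $a\ge c$ be the value of $|\nabla\omega|$ at the boundary point nearest to $x$. Then $\nabla\omega(x)=-a\nu+O(d^\theta)$ and $\omega(x)=ad+O(d^{1+\theta})$, whence $\zeta=O(d^\theta)$. If $\partial\Omega$ is $C^{2,\beta}$, Schauder theory allows $\theta=1$, and this case is finished.

\smallskip
\emph{Step 2: a differential inequality.} Since $\nu$ is only $C^1$, we replace it by
$$
N(x)=d(x)^{-n}\int\chi\Big(\frac{y-x}{d(x)}\Big)\nu(y)\,dy ,
$$
where $\chi$ is a mollifier supported in the ball $B_{1/2}$. The kernel has integral one, its $x$-derivatives of order $j\le2$ are $O(d^{-n-j})$, and $\nu$ oscillates by $O(d)$ on its support. Therefore
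$$
N=\nu+O(d),\qquad DN=O(1),\qquad D^2N=O(1/d).
$$
Put $z=\nabla u-gN$, so that $g\zeta=z+O(d^{2-q})$. For any $C^2$ function $k$ of one variable we have, by \eqref{bzeta},
\begin{equation}\label{Lk}
L\,k(d)=-k''(d)-k'(d)\,(b\cdot\nu+\Delta d),\qquad
b\cdot\nu=\frac qd\Big(1+(p-1)\,\zeta\cdot\nu+O(|\zeta|^2)\Big).
\end{equation}
With \eqref{ode} and Step 1, this gives
$$
Lg=(q-1)\frac gd\Big(b\cdot\nu-\frac qd+\Delta d\Big)=\frac q{d^2}\,z\cdot\nu+O\big(d^{\theta-2}|z|+d^{-q}\big).
$$
Since $L(gN)=(Lg)N+O(d^{-q})$ and $L(\nabla u)=\nabla f$, we obtain
$$
Lz=-\frac q{d^2}\,(z\cdot\nu)\,\nu+O\big(d^{\theta-2}|z|+d^{-q}\big).
$$
The leading term has a nonpositive scalar product with $z$, and $L|z|\le z\cdot Lz/|z|$ where $z\ne0$. So there is a constant $C_0>0$ such that
\begin{equation}\label{kato}
M|z|\le C_0d^{-q}\quad\text{a.e. in }\{z\ne0\},\qquad\text{where }M=L-C_0d^{\theta-2}.
\end{equation}

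\emph{Step 3: comparison.} Let $s=q-1-\theta/2>0$. By \eqref{Lk} and Step 1, as $d\to0$ and uniformly in $f$,
$$
M\,\Phi(d)=\frac gd\,\big(1+o(1)\big),\qquad M\,d^{-s}=d^{-s-2}\Big(\frac{s\theta}2+o(1)\Big).
$$
We can thus fix $\delta$ small and then $A$ large so that, for every $\eps>0$, the positive function $W=A\Phi(d)+\eps d^{-s}$ satisfies $MW>C_0d^{-q}$ in $\Gamma_\delta$ and $W\ge|z|$ on $\{d=\delta\}$. By Step 1, $|z|/W\to0$ at $\partial\Omega$.

Suppose that $\tau=\sup_{\Gamma_\delta}|z|/W>1$. Then $v=\tau W-|z|\ge0$ vanishes at a point of $\Gamma_\delta$. Near that point $z\neq0$, so $Lv\ge Mv>0$ a.e.\ by \eqref{kato}. This contradicts the strong maximum principle \cite[Theorem 9.6]{GT}. Hence $|z|\le W$, and letting $\eps\to0$ we find $|z|\le A\Phi(d)$. Thus $|\zeta|\le C(d+\Phi(d)/g)$, which is the required bound in both cases.
\end{proof}

\subsection{An example for $p=2$}

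The next result explains the distinction made in Theorem \ref{main}(ii). It is not used in the proof of that theorem. It rests on the classical fact that the conjugate of a $C^1$ function on the circle need not be Lipschitz.

\begin{prop}\label{example}
Let $p=2$ and $f\equiv0$. There is a bounded $C^2$ domain $\Omega\subset\R^2$ in which \eqref{feed} fails.
\end{prop}

\begin{proof}
On the closed unit disc $\overline D\subset\mathbb C$ let $k(z)=i\sum_{j\ge2}z^j/(j^2\log j)$. Then $|k|<1$ and $k\in C^{1/2}(\overline D)$. The function $\im k(e^{it})$ is $C^1$, because a sine series $\sum a_j\sin jt$ converges uniformly when $a_j$ decreases and $ja_j\to0$ \cite[Chapter V, \S1]{Zyg}. The function $\re k(e^{it})$ is not Lipschitz, because the Abel means of its derivative at $t=0$, namely $-\sum r^j/(j\log j)$, are unbounded as $r\to1$.

Let $G'=e^k$ and $\Omega=G(D)$. Since $\re G'\ge e^{-1}\cos1$, the map $G$ is bi-Lipschitz on $\overline D$. The curve $G(e^{it})$ has continuous positive speed, and its unit tangent $ie^{i(t+\im k)}$ is $C^1$. So its arclength parametrization is $C^2$.

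Let $\omega=e^{-u}$ as in Step 1 above. Then $\tilde\omega=\omega\circ G$ vanishes on $\partial D$ and solves $-\Delta\tilde\omega=\lambda|G'|^2\tilde\omega\in C^{1/2}(\overline D)$, so $\tilde\omega\in C^2(\overline D)$. On $\partial D$ we have $\nabla\tilde\omega\neq0$ and
$$
\log|\nabla\omega|\circ G=\log|\nabla\tilde\omega|-\re k .
$$
Hence $\log|\nabla\omega|$ is not Lipschitz on $\partial\Omega$. This function is the boundary trace of $\log(\omega/d)$, so $\psi=-2\nabla\log(\omega/d)$ is unbounded near $\partial\Omega$.
\end{proof}

\section{The Fokker-Planck equation}

With $b$ and $L$ as in Section \ref{sec:hjb}, we turn to
\begin{equation}\label{fp}
-\Delta m-\dive(mb)=0\qquad\text{in }\Omega .
\end{equation}

\begin{defn}\label{def}
A measure $m\in\cP(\Omega)$ is a solution of \eqref{fp} if $\into L\phi\,dm=0$ for all $\phi\in C^2_c(\Omega)$.
\end{defn}

\begin{thm}\label{thm:fp}
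Equation \eqref{fp} has exactly one solution $m$. With $\gamma=(p-1)/2$, it satisfies
\begin{equation}\label{mbound}
cd^q\le m\le Cd^q,\qquad \|m\|_{C^{1,\gamma}(\overline\Omega)}\le C .
\end{equation}
Moreover, if $\phi\in H^1_{loc}(\Omega)$, $\phi=o(d^{1-q})$ at $\partial\Omega$ and $L\phi\in L^1(dm)$, then
\begin{equation}\label{test}
\into L\phi\,dm=0 .
\end{equation}
\end{thm}

In \cite[Definition 4.1]{PR} a solution must satisfy \eqref{test} for all bounded $\phi\in H^1_{loc}(\Omega)$ such that $L\phi$ is bounded and continuous. This class contains $C^2_c(\Omega)$ and is covered by Theorem \ref{thm:fp}. So the two definitions are equivalent.

\subsection{Construction of $m$}

Let $\mu$ be the measure with density $d^q$. Let $V$ be the Hilbert space of the functions $v\in H^1_{loc}(\Omega)$ with $\|v\|_V^2=\into(v^2+|\nabla v|^2)\,d\mu<\infty$. The next lemma is a standard weighted Sobolev embedding, whose proof we include.

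\begin{lem}\label{lem:sob}
The space $V$ is compactly embedded in $L^2(\mu)$. If $v\in W^{1,1}_{loc}(\Omega)$ and $\mu(v\ne0)\le\frac12\mu(\Omega)$, then
\begin{equation}\label{sob}
\into|v|\,d\mu\le C\,\mu(v\neq0)^{\kappa}\into|\nabla v|\,d\mu,\qquad\kappa=\frac1{n+q}.
\end{equation}
\end{lem}

\begin{proof}
Take $Y\in C^1(\overline\Omega;\R^n)$ equal to $\nabla d$ near $\partial\Omega$. Fix $\delta$ so small that $\dive(d^qY)\ge d^{q-1}$ in $\Gamma_\delta$ and $\mu(\Gamma_\delta)\le\frac14\mu(\Omega)$. Let $v\in W^{1,1}_{loc}(\Omega)$ with $I=\into|\nabla v|\,d\mu<\infty$. If $v$ is bounded, then $|v|d^q\in W^{1,1}_0(\Omega)$, and the identity $\into\dive(|v|d^qY)\,dx=0$ yields
\begin{equation}\label{hardy}
\into|v|\,d^{q-1}dx\le CI+C\int_{\Omega_\delta}|v|\,dx .
\end{equation}
By truncation, this holds for unbounded $v$ too. Applied to the square of $v\in V$, it gives $\int_{\Gamma_r}v^2d\mu\le Cr\|v\|_V^2$. Together with Rellich's theorem in $\Omega_r$, this proves compactness.

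For \eqref{sob} we may again assume $v$ bounded. Now $v$ vanishes on a subset of $\Omega_\delta$ of $\mu$-measure at least $\frac14\mu(\Omega)$. By Poincar\'e's inequality in $\Omega_\delta$, the right-hand side of \eqref{hardy} is at most $CI$. Sobolev's inequality then gives $\|vd^q\|_{L^{n/(n-1)}}\le C\|\nabla(vd^q)\|_{L^1}\le CI$. Let $a=\mu(v\ne0)$ and $r>0$. The set $\{v\ne0,\ d\ge r\}$ has Lebesgue measure at most $ar^{-q}$. Using \eqref{hardy} on $\Gamma_r$ and H\"older's inequality on its complement, we get
$$
\into|v|\,d\mu\le CI\big(r+(ar^{-q})^{1/n}\big).
$$
It remains to choose $r=a^\kappa$.
\end{proof}

The following proposition is the main step of the proof.

\begin{prop}\label{prop:m}
Equation \eqref{fp} has a solution $m\in H^1_{loc}(\Omega)$ with $cd^q\le m\le Cd^q$.
\end{prop}

\begin{proof}
If $p=2$, take $m=e^{-2u}/\into e^{-2u}dx$. Then $\nabla m+mb=0$, and the bounds follow from Lemma \ref{lem:u}.

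Let $p<2$, so that $|\psi|\le C$ by Proposition \ref{prop:b}. For $m=d^qh$ we have $\nabla m+mb=d^q(\nabla h+h\psi)$. We therefore look for $h\in V$ such that
\begin{equation}\label{weak}
\into(\nabla h+h\psi)\cdot\nabla\phi\,d\mu=0\qquad\text{for all }\phi\in V .
\end{equation}
The left-hand side equals $(h+Kh,\phi)_V$, where $(Kh,\phi)_V=\into h\,(\psi\cdot\nabla\phi-\phi)\,d\mu$. Since $\|Kh\|_V\le C\|h\|_{L^2(\mu)}$, the operator $K$ is compact. The range of $\mathrm{Id}+K$ is orthogonal to $\phi=1$. By the Fredholm alternative, \eqref{weak} has a solution $h\not\equiv0$. Changing sign if necessary, we assume $\sup h>0$ (suprema and infima are essential ones).

Fix $\eps>0$ and let $w=\log\max\{h,\eps\}\in V$. For $t\in\R$, we test \eqref{weak} with $e^{-\max\{w,t\}}$ and with $e^{-\min\{w,t\}}$, which are Lipschitz functions of $h$. Almost everywhere on $\{\nabla w\ne0\}$ we have $h=e^w$ and $\nabla h=h\nabla w$. Hence
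$$
\int_E|\nabla w|^2d\mu=-\int_E\psi\cdot\nabla w\,d\mu\qquad\text{for }E=\{w>t\}\text{ and }E=\{w<t\}.
$$
By the Cauchy-Schwarz inequality, for these sets
\begin{equation}\label{level}
\int_E|\nabla w|\,d\mu\le\|\psi\|_\infty\,\mu(E).
\end{equation}

Let $t_0$ be a median of $w$ with respect to $\mu$, and let $y(t)=\into(w-t)^+d\mu$. The function $y$ is Lipschitz, and $y'(t)=-\mu(w>t)$ a.e. For $t\ge t_0$, \eqref{sob} and \eqref{level} give
$$
y(t)\le C\,\mu(w>t)^{1+\kappa}.
$$
So $y(t_0)\le C$, and $\big(y^{\kappa/(1+\kappa)}\big)'\le-c$ a.e.\ as long as $y>0$. It follows that $y(t_0+C)=0$, that is, $w\le t_0+C$. The same argument applied to $-w$ gives $w\ge t_0-C$.

Thus $\sup h\le C\max\{\inf h,\eps\}$, with $C$ independent of $\eps$. Letting $\eps\to0$, we find that $\inf h>0$ and $\sup h\le C\inf h$. The function $m=d^qh/\into h\,d\mu$ has the required properties.
\end{proof}

\subsection{Regularity and uniqueness of $m$}

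\begin{proof}[Proof of Theorem \ref{thm:fp}]
Let $m$ be given by Proposition \ref{prop:m}.

\smallskip
\emph{Step 1: regularity.} Fix $x\in\Omega$ and $r=d(x)/2$. On the unit ball set $\hat u(y)=r^{q-2}u(x+ry)$ and $\hat m(y)=r^{-q}m(x+ry)$. By \eqref{hjb} and \eqref{LLbound}, $\nabla\hat u$ and $\Delta\hat u$ are bounded. So $\nabla\hat u$ is bounded in $C^{1/2}(B_{3/4})$, and $DH(\nabla\hat u)$ is bounded in $C^\gamma(B_{3/4})$. Now $0\le\hat m\le C$ and
$$
\Delta\hat m+\dive\big(\hat m\,DH(\nabla\hat u)\big)=0 .
$$
The interior Schauder theory for equations in divergence form \cite[Section 8.11]{GT} bounds $\hat m$ in $C^{1,\gamma}(B_{1/2})$. Scaling back, we get, for $|x-x'|<d(x)/4$,
$$
|\nabla m(x)|\le Cd(x)^{q-1},\qquad |\nabla m(x)-\nabla m(x')|\le Cd(x)^{q-1-\gamma}|x-x'|^\gamma .
$$
If $|x-x'|\ge d(x)/4$, then $d(x),d(x')\le5|x-x'|$, and the first bound gives $|\nabla m(x)-\nabla m(x')|\le C|x-x'|^{q-1}$. Since $q-1>\gamma$, \eqref{mbound} follows. In addition, the flux $J=\nabla m+mb$ satisfies
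$$
\dive J=0,\qquad |J|\le Cd^{q-1}.
$$

\emph{Step 2: test functions.} Let $\eta_\eps=\eta(d/\eps)$, where $\eta$ is smooth and nondecreasing, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. For small $\eps$ we have $\eta_\eps\in C^2_c(\Omega)$. The derivatives $\nabla\eta_\eps=O(\eps^{-1})$ and $\Delta\eta_\eps=O(\eps^{-2})$ are supported in the strip $S_\eps=\{\eps\le d\le2\eps\}$, which has measure $O(\eps)$. For $\phi$ as in the statement,
$$
\into m\eta_\eps L\phi\,dx=\into\nabla\phi\cdot(\eta_\eps J+m\nabla\eta_\eps)\,dx
=-\into\phi\,\big(J\cdot\nabla\eta_\eps+\dive(m\nabla\eta_\eps)\big)\,dx .
$$
The last integral is at most $C\eps^{q-1}\sup_{S_\eps}|\phi|$ in absolute value. This tends to $0$, which proves \eqref{test}.

\smallskip
\emph{Step 3: uniqueness.} Let $\tilde m$ be any solution. Since $b$ is locally bounded, $\tilde m$ has a density in $W^{1,r}_{loc}(\Omega)$ for all $r<\infty$, by interior regularity \cite[Chapter 1]{BKRS}. For any function $k$ we have $\nabla(mk)+mkb=m\nabla k+kJ$. Hence $v=\tilde m/m\ge0$ solves $\dive(m\nabla v)+J\cdot\nabla v=0$. By the chain rule, $k=e^{-v}\in(0,1]$ solves
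$$
\dive\big(\nabla(mk)+mkb\big)=mk\,|\nabla v|^2
$$
in the weak sense. Testing with $\eta_\eps$ gives
$$
\into mk\,|\nabla v|^2\eta_\eps\,dx=-\into mk\,L\eta_\eps\,dx\le C\eps^{q-1}.
$$
Letting $\eps\to0$ shows that $v$ is constant. Both measures have mass one, so $\tilde m=m$.
\end{proof}

\section{The Mean Field Games system}

A solution of \eqref{mfg} is a triple $(\lambda,u,m)$ such that $(\lambda,u)$ solves \eqref{hjb} with $f=F(\cdot,m)$, in the class of Theorem \ref{thm:LL}, and $m$ solves \eqref{fp} in the sense of Definition \ref{def}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: existence.} Let $X$ be the closed convex set of probability densities in $C(\overline\Omega)$. For $\rho\in X$, solve \eqref{hjb} with $f=F(\cdot,\rho)$, and let $T\rho\in X$ be the solution of \eqref{fp}. By \eqref{mbound}, $T(X)$ is relatively compact.

To check that $T$ is continuous, let $\rho_j\to\rho$ in $X$, and let $(\lambda_j,u_j,m_j)$ be the corresponding solutions, with $u_j(x_0)=0$. Then $F(\cdot,\rho_j)\to F(\cdot,\rho)$ pointwise and boundedly. By \eqref{hjb} and \eqref{LLbound}, $u_j$ is bounded in $W^{2,r}_{loc}(\Omega)$ for all $r<\infty$. So every subsequence has a further subsequence along which $\lambda_j\to\lambda$, $u_j\to u$ in $C^1_{loc}(\Omega)$ and $m_j\to m$ in $X$. The limit $u$ blows up at $\partial\Omega$ by Lemma \ref{lem:u}. Hence $(\lambda,u)$ is the normalized solution of \eqref{hjb} with $f=F(\cdot,\rho)$. The drifts converge locally uniformly, so $m$ satisfies Definition \ref{def} for the limit drift. By uniqueness, $m=T\rho$. Thus $T$ is continuous, and Schauder's theorem provides a fixed point, which solves \eqref{mfg}.

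\smallskip
\emph{Step 2: properties of solutions.} For any solution, Theorem \ref{thm:fp} gives (i), and in particular $m\in L^\infty(\Omega)\cap H^1(\Omega)$. By Lemma \ref{lem:u} the product $um$ is bounded, so $u\in L^1(dm)$. The rest of (ii) is Proposition \ref{prop:b}.

\smallskip
\emph{Step 3: uniqueness.} Assume \eqref{mon}. Let $(\lambda_i,u_i,m_i)$, $i=1,2$, be two solutions, with operators $L_i$ and sources $f_i=F(\cdot,m_i)$. For $\{i,j\}=\{1,2\}$ set
$$
R_i=H(\nabla u_j)-H(\nabla u_i)-DH(\nabla u_i)\cdot\nabla(u_j-u_i).
$$
By convexity and \eqref{LLbound}, $0\le R_i\le Cd^{-q}$. Subtracting the two equations gives
$$
L_i(u_j-u_i)=f_j-f_i+\lambda_i-\lambda_j-R_i\in L^1(dm_i),
$$
and $u_j-u_i=o(d^{1-q})$ by Lemma \ref{lem:u}. We apply \eqref{test} for $i=1,2$ and add the results:
$$
\into R_1\,dm_1+\into R_2\,dm_2+\into(f_1-f_2)\,d(m_1-m_2)=0 .
$$
Each term is nonnegative, so each vanishes. Since $m_1>0$ and $H$ is strictly convex, $\nabla u_1=\nabla u_2$, and $u_1-u_2$ is constant. Theorem \ref{thm:fp} now gives $m_1=m_2$, and the first equation of \eqref{mfg} gives $\lambda_1=\lambda_2$.
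\end{proof}

\end{document}
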